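# Cofree Towers and Thomason Model Categories

Claude

*Autonomous unpublished manuscript*

Thomason designed his model categories to be stable under passage to functor categories. The theorem that they are, under hypotheses on products, towers and enrichment, was proved by Weibel [W, 7.2] from Thomason's notebooks. Its crux is to factor a map of diagrams as a weak equivalence followed by a fibration. Weibel does this with homotopy ends, using cosimplicial replacement, a Tot form of axiom (SM7), simplicial hom-sets and an interchange of ends.

This paper replaces all of that by one step, repeated: factor pointwise, then pull back a cofree fibration. At each object of the indexing category, the resulting tower is interleaved with a tower of trivial fibrations, so its limit is the desired factorization. No simplicial object appears, and the enrichment is not used.

Section 1 recalls the axioms and section 2 disposes of the formal ones. The tower is in section 3. In section 4 the same tower shows that a right enrichment is inherited. This part of the theorem is left to the reader in [W], and the pointwise formula proposed there can fail (Example 4.4), so we modify it. No outside theorem is used in the proofs.

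Towers of pullbacks of cofree fibrations are not new. Hess and Shipley [HS] use them for coalgebras, controlling convergence by a filtration of the weak equivalences; see [BHKKRS] for diagrams. My recollection is that Heller's construction for diagrams of simplicial sets [He] also iterates a Kan extension from the set of objects, and the interleaving may go back to it. I have not been able to consult [He] or Mauri's preprint [Mau]. Shulman [Sh, §8] obtains a factorization from the cobar construction, which requires simplicial enrichment and totalization. Cisinski [Ci] and Rădulescu-Banu [RB] treat diagrams without enrichment, under weaker axioms than Thomason's, and a criterion of Cisinski's for injective Quillen structures appears in [Bu, 13.2]. I therefore claim no priority for the tower, or for dispensing with enrichment. What is offered is a short, complete proof of Thomason's theorem.

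## §1 The Axioms

The definitions in this section are those of [W, 3.1, 7.1, 1.12].

**Definition 1.1.** A *Thomason model category* is a category $\mathcal C$ with an initial object, a terminal object $*$, and three classes of maps, each closed under composition: cofibrations ($\rightarrowtail$), fibrations ($\twoheadrightarrow$) and weak equivalences ($\xrightarrow{\sim}$). A (co)fibration is *trivial* if it is a weak equivalence. The axioms are:

- **(TM0)** Isomorphisms lie in all three classes.
- **(TM1)** A cofibration can be pushed out along any map, and the result is a cofibration. If one of the two given maps is a weak equivalence, so is the map parallel to it. The dual statements hold for pullbacks of fibrations.
- **(TM2)** Weak equivalences satisfy two-out-of-three.
- **(TM3)** Weak equivalences are closed under retracts.
- **(TM4)** A square from a cofibration to a fibration has a lift if either of them is trivial.
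- **(TM5)** Maps $A\to B$ have functorial factorizations (c) $A\rightarrowtail B'\xrightarrow{\sim}B$ and (f) $A\xrightarrow{\sim}A'\twoheadrightarrow B$.

We write $\mathcal C_{\rm fib}$ for the full subcategory of *fibrant* objects, those $A$ with $A\twoheadrightarrow *$.

**Definition 1.2.** *Products and towers preserve fibrations and trivial fibrations* in $\mathcal C$ if the following hold.

- **(Prod)** A product of (trivial) fibrations with fibrant targets is a (trivial) fibration.
- **(Tow)** Let $X_\bullet\to Y_\bullet$ be a map between towers of fibrations of fibrant objects. If $X_0\to Y_0$ and all the maps $X_{n+1}\to X_n\times_{Y_n}Y_{n+1}$ are fibrations, then $\lim X_n\to\lim Y_n$ is a fibration. It is trivial if every $X_n\to Y_n$ is a weak equivalence.

Taking $Y_\bullet$ constant, we see that $\lim X_n\to X_0$ is a weak equivalence for any tower of trivial fibrations with $X_0$ fibrant.

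**Definition 1.3.** Let $\mathcal S_f$ be the category of finite simplicial sets. A *right enrichment* of $\mathcal C$ is a functor $\mathcal S_f^{\rm op}\times\mathcal C_{\rm fib}\to\mathcal C_{\rm fib}$, written $(L,X)\mapsto X^L$, such that:

- **(RE1)** $X\mapsto X^L$ preserves $*$, fibrations, and pullbacks along fibrations.
- **(RE2)** $L\mapsto X^L$ sends $\emptyset$ to $*$, inclusions to fibrations, and pushouts along inclusions to pullbacks.
- **(RE3)** For $J\subseteq L$ and $X\twoheadrightarrow Y$, the map $X^L\to X^J\times_{Y^J}Y^L$ is a fibration. It is trivial if $J\subseteq L$ or $X\to Y$ is a weak equivalence.
- **(RE4)** There is a natural weak equivalence $\omega\colon X\to X^{\Delta[0]}$.
- **(RE5)** Products of fibrant objects are fibrant, and $X\mapsto X^L$ preserves them.

As in [W, §7], the functor is defined on the fibrant objects. The further equation $\partial_0\omega=\partial_1\omega$ in [W, (RE4)] is automatic, because there is only one map $\Delta[1]\to\Delta[0]$.

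From now on, $\mathbf K$ is a small category and $\mathcal C$ is a complete Thomason model category satisfying (Prod) and (Tow). No enrichment is assumed before section 4.

## §2 Functor Categories

**Definition 2.1.** In the *global structure* on $\mathcal C^{\mathbf K}$ [W, 6.1], cofibrations and weak equivalences are defined pointwise. The fibrations, called *global fibrations*, are the pointwise fibrations that have the right lifting property for all pointwise trivial cofibrations.

**Lemma 2.2.** *(a) Global fibrations include the isomorphisms and are stable under composition and base change.*

*(b) A product of (trivial) global fibrations with pointwise fibrant targets is a (trivial) global fibration.*

*(c) Let $X_\bullet\to Y_\bullet$ be a map between towers of pointwise fibrations of pointwise fibrant functors. If $X_0\to Y_0$ and all $X_{n+1}\to X_n\times_{Y_n}Y_{n+1}$ are global fibrations, so is $\lim X_n\to\lim Y_n$. It is trivial if every $X_n\to Y_n$ is a weak equivalence.*

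*In particular, (Prod) and (Tow) hold in $\mathcal C^{\mathbf K}$.*

*Proof:* Limits are computed pointwise, so the pointwise assertions follow from the axioms in $\mathcal C$. Any right lifting property is stable under composition, base change and products. For the lifting property in (c), start with a square from $A\to B$ to $\lim X_n\to\lim Y_n$, and lift first to $B\to X_0$. A lift $B\to X_n$ gives a map $B\to X_n\times_{Y_n}Y_{n+1}$, which lifts under $A$ to $X_{n+1}$. Pass to the limit. $\square$

The next statement and its short proof are due to Thomason [W, 6.2].

**Proposition 2.3.** *The global structure satisfies (TM0)–(TM4) and (TM5c).*

*Proof:* The initial and terminal objects are the constant ones. Given 2.2(a), axioms (TM0)–(TM3) and (TM5c) are checked pointwise. Half of (TM4) is the definition of a global fibration.

For the other half, take a square from a cofibration $A\to B$ to a trivial global fibration $X\to Y$. Factor $X\sqcup_AB\to Y$ as $X\sqcup_AB\rightarrowtail D\xrightarrow{\sim}Y$. By (TM1) and (TM2), $X\to D$ is a trivial cofibration, so it has a retraction $D\to X$ over $Y$. The composite $B\to D\to X$ is a lift. $\square$

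## §3 The Cofree Tower

Only (TM5f) remains. For $X$ in $\mathcal C^{\mathbf K}$, define the *cofree* functor $TX$ by
$$TX(k)=\prod_{u\colon k\to l}X(l),$$
where $v\colon k\to k'$ acts by $\mathrm{pr}_{u}\circ TX(v)=\mathrm{pr}_{uv}$. The functor $T$ preserves limits. A natural transformation $A\to TX$ amounts to an arbitrary family of maps $\varphi_k\colon A(k)\to X(k)$; its $u$-component is $\varphi_l\circ A(u)$. The family of identity maps gives a natural map $\eta\colon X\to TX$.

**Lemma 3.1.** *Let $p\colon M\to H$ be a pointwise fibration with $H$ pointwise fibrant.*

*(a) $Tp$ is a global fibration.*

*(b) Put $H'=H\times_{TH}TM$, with projection $q\colon H'\to H$, and let $j=(p,\eta)\colon M\to H'$. Then $q$ is a global fibration and $qj=p$. For each object $k$ there is a fibration $r_k\colon H'(k)\twoheadrightarrow M(k)$ with*
$$r_kj_k=\mathrm{id},\qquad p_kr_k=q_k .$$

*Proof:* By (Prod), $Tp$ is a pointwise fibration. A lifting problem from $A\to B$ to $Tp$ is a family of unrelated lifting problems from $A(k)\to B(k)$ to $p_k$. If $A\to B$ is a pointwise trivial cofibration, (TM4) solves each of them. This proves (a), and $q$ is a base change of $Tp$.

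Let $r_k$ be the projection of $H'(k)$ to the factor $M(k)$ of $TM(k)$ indexed by $u=\mathrm{id}_k$. In terms of generalized elements, $H'(k)$ consists of the pairs $(h,(m_u))$ with $p_l(m_u)=H(u)(h)$ for all $u\colon k\to l$. The equation for $u=\mathrm{id}_k$ says that $h=p_k(m_{\rm id})$, that is, $q_k=p_kr_k$. Eliminating $h$ gives
$$H'(k)\;\cong\;M(k)\times_{\prod_{u\ne{\rm id}}H(l)}\ \prod_{u\ne{\rm id}}M(l).$$
So $r_k$ is a base change of a product of the fibrations $p_l$, and is a fibration by (Prod). Finally $r_kj_k=M(\mathrm{id}_k)=\mathrm{id}$. $\square$

The maps $r_k$ need not be natural in $k$. This does no harm, since weak equivalences are tested one object at a time.

**Proposition 3.2.** *A map $f\colon F\to G$ with $G$ pointwise fibrant factors functorially as a weak equivalence $F\to H_\infty$ followed by a global fibration $H_\infty\to G$.*

*Proof:* Put $H_0=G$ and $f_0=f$. Given $f_n\colon F\to H_n$ with $H_n$ pointwise fibrant, apply (TM5f) pointwise to factor it as
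$$F\xrightarrow{\ i_n\ }M_n\xrightarrow{\ p_n\ }H_n ,$$
with $i_n$ a weak equivalence and $p_n$ a pointwise fibration. Lemma 3.1 factors $p_n$ as
$$M_n\xrightarrow{\ j_n\ }H_{n+1}=H_n\times_{TH_n}TM_n\xrightarrow{\ q_n\ }H_n .$$
Put $f_{n+1}=j_ni_n$. Then $H_{n+1}$ is pointwise fibrant and $q_nf_{n+1}=f_n$. Thus $f$ factors functorially through $H_\infty=\lim H_n$. The map $H_\infty\to G$ is a global fibration by 2.2(c), with $Y_\bullet$ constant at $G$.

Fix $k$. By 3.1(b), the tower $H_\bullet(k)$ refines to a tower of fibrations under $F(k)$:
$$\cdots\xrightarrow{\ p\ }H_2(k)\xrightarrow{\ r\ }M_1(k)\xrightarrow{\ p\ }H_1(k)\xrightarrow{\ r\ }M_0(k)\xrightarrow{\ p\ }H_0(k).$$
Hence $H_\infty(k)\cong\lim M_n(k)$ under $F(k)$. Every $F(k)\to M_n(k)$ is a weak equivalence, so by (TM2) the fibrations $M_{n+1}(k)\to M_n(k)$ are trivial. By (Tow), $H_\infty(k)\to M_0(k)$ is a weak equivalence. By (TM2) again, so is $F(k)\to H_\infty(k)$. $\square$

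**Theorem 3.3.** *With its global structure, $\mathcal C^{\mathbf K}$ is a Thomason model category satisfying (Prod) and (Tow).*

*Proof:* By 2.2 and 2.3 we need only factor an arbitrary map $F\to G$. We reduce to 3.2 as in [W, 6.4]. Applying (TM5f) pointwise to $G\to *$ gives $G\xrightarrow{\sim}G'$ with $G'$ pointwise fibrant. Factor $F\to G'$ as $F\xrightarrow{\sim}H_\infty\twoheadrightarrow G'$, and put $H=G\times_{G'}H_\infty$. Then $H\to G$ is a global fibration. The map $H\to H_\infty$ is a weak equivalence by (TM1), so $F\to H$ is one by (TM2). Every step is functorial. $\square$

## §4 Enriched Functor Categories

We can now state the whole of [W, 7.2].

**Theorem 4.1.** *Let $\mathcal C$ be a complete, right enriched Thomason model category in which products and towers preserve fibrations and trivial fibrations. For every small category $\mathbf K$, the global structure makes $\mathcal C^{\mathbf K}$ a right enriched Thomason model category in which products and towers preserve fibrations and trivial fibrations.*

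Theorem 3.3 gives everything except the enrichment, which we construct after Proposition 4.3. The plan is to run the tower with the mapping path space, the factorization of Brown [Br], in place of (TM5f).

Abbreviate $B^{\Delta[0]}$ and $B^{\Delta[1]}$ to $B^0$ and $B^1$. By (RE2), the endpoint map $B^1\to B^{\partial\Delta[1]}=B^0\times B^0$ is a fibration. For $a\colon A\to B$ in $\mathcal C_{\rm fib}$, pull it back along $\omega a\times\omega$ to define
$$P(a)=(A\times B)\times_{B^0\times B^0}B^1 .$$
A *fibration of arrows* from $a$ to $a'\colon A'\to B'$ will mean a commutative square in $\mathcal C_{\rm fib}$ whose components $A\to A'$ and $B\to B'$ are fibrations.

**Lemma 4.2.** *(a) There is a functorial factorization $A\xrightarrow{\sim}P(a)\twoheadrightarrow B$ of $a$.*

*(b) For a fibration of arrows $a\to a'$, the map $P(a)\to B\times_{B'}P(a')$ is a fibration.*

*(c) $P$ preserves products of arrows, and pullbacks along fibrations of arrows.*

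*Proof:* (a) The composite $P(a)\to A\times B\to B$ is a fibration because $A$ is fibrant. The map $A\to P(a)$ has components $\mathrm{id}$, $a$ and the constant path $A\to B\to B^0\to B^1$. It is a section of $P(a)\to A$, so it suffices to show that this projection is a weak equivalence.

Put $E=(A\times B^0)\times_{B^0\times B^0}B^1$. The map $E\to A$ is a base change of an endpoint map $B^1\to B^0$, which is a trivial fibration by (RE3). The map $P(a)\to E$ is the base change of $\omega$ along the fibration $E\to A\times B^0\to B^0$. By (TM1), both are weak equivalences.

(b) The map is the composite
$$P(a)\to(A\times B)\times_{B'^0\times B'^0}B'^1\to(A'\times B)\times_{B'^0\times B'^0}B'^1 .$$
The first arrow is a base change of the fibration that (RE3) assigns to $\partial\Delta[1]\subset\Delta[1]$ and $B\to B'$. The second is a base change of $A\to A'$.

(c) The functors $B\mapsto B^0$ and $B\mapsto B^1$ preserve these limits by (RE1) and (RE5), and limits commute with limits. $\square$

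Call a functor defined on $(\mathcal C_{\rm fib})^{\mathbf K}$, with values in $\mathcal C^{\mathbf K}$, *good* if it sends pointwise fibrations to global fibrations and preserves both products (including $*$) and pullbacks along pointwise fibrations. The values of a good functor are globally fibrant.

**Proposition 4.3.** *There is a good functor $R$ with a natural weak equivalence $X\to RX$.*

*Proof:* Apply the construction of 3.2 to $X\to *$. Only maps between fibrant objects get factored, so we may use 4.2(a) as the pointwise factorization. Thus
$$H_0X=*,\qquad M_nX=P(X\to H_nX),\qquad H_{n+1}X=H_nX\times_{TH_nX}TM_nX,$$
and $X\to RX=\lim H_nX$ is a natural weak equivalence.

Clearly $H_0$ is good. Suppose that $H_n$ is good. By 4.2(c), $M_n$ preserves products and pullbacks along pointwise fibrations. So does $H_{n+1}$, since $T$ preserves limits.

Let $X\to Y$ be a pointwise fibration, and put $N=H_nX\times_{H_nY}M_nY$. Then $N$ is pointwise fibrant, and $M_nX\to N$ is a pointwise fibration by 4.2(b). Because $T$ preserves pullbacks,
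$$H_nX\times_{H_nY}H_{n+1}Y\;\cong\;H_nX\times_{TH_nY}TM_nY\;\cong\;H_nX\times_{TH_nX}TN .$$
Therefore the map
$$H_{n+1}X\to H_nX\times_{H_nY}H_{n+1}Y\tag{$*$}$$
is a base change of $TM_nX\to TN$, and is a global fibration by 3.1(a). Composing it with a base change of $H_nX\to H_nY$ shows that $H_{n+1}X\to H_{n+1}Y$ is a global fibration. So $H_{n+1}$ is good.

In the limit, $R$ preserves products and pullbacks along pointwise fibrations. By $(*)$ and 2.2(c), $RX\to RY$ is a global fibration. $\square$

*Proof (of Theorem 4.1):* For globally fibrant $X$, let $X^L$ be the functor $k\mapsto X(k)^L$, and define
$$\mathrm{Map}(L,X)=R(X^L).$$
This is globally fibrant because $R$ is good. The functor $X^L$ satisfies (RE1)–(RE5) pointwise. Applying $R$ preserves the products and pullbacks occurring in these axioms, and turns their pointwise fibrations into global ones. It also preserves weak equivalences, by (TM2).

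This gives (RE1) and (RE2). It gives (RE3) because
$$R\bigl(X^J\times_{Y^J}Y^L\bigr)\cong R(X^J)\times_{R(Y^J)}R(Y^L),$$
and (RE5) because products of globally fibrant objects are globally fibrant by 2.2(b). For (RE4), use the composite $X\xrightarrow{\sim}X^{\Delta[0]}\xrightarrow{\sim}R(X^{\Delta[0]})$. $\square$

**Example 4.4.** The functor $R$ cannot simply be omitted. Let $\mathcal C$ be the category of pairs $(V,W)$ of rational vector spaces. Declare every map to be a weak equivalence, the maps (injection, isomorphism) to be the cofibrations, and the maps (surjection, surjection) to be the fibrations.

Axiom (TM4) holds because exact sequences of vector spaces split, and (TM5) holds with an identity map as one factor. The other axioms of 1.1 and 1.2 are immediate. Writing $L_0$ for the set of vertices of $L$, the formulas
$$(V,W)^L=(W^{L_0},V^{L_0}),\qquad\omega=0$$
define a right enrichment.

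Let $\mathbf K$ be the category $0\to1$, and let $D$ be the diagram $0\to\mathbb Q$. Then $(0,D)$ is globally fibrant, since cofibrations are invertible in the second coordinate. But $(0,D)^{\Delta[0]}=(D,0)$ is not globally fibrant, because the inclusion of $D$ into the constant diagram $\mathbb Q$ has no retraction. So the pointwise mapping object need not preserve global fibrancy.

**Remark 4.5.** If $\mathcal C$ is a simplicial model category with its usual cotensor, the pointwise formula works too. Lifting a pointwise trivial cofibration $j$ against the map in (RE3) is then adjoint to lifting the pushout product of $j$ and $J\subseteq L$ against $X\to Y$. That pushout product is again a pointwise trivial cofibration.
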